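\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{thm}{Theorem}
\newtheorem{lem}{Lemma}
\newtheorem{cor}{Corollary}
\newcommand{\BR}{{\mathbb R}}
\newcommand{\BE}{{\mathbb E}}
\newcommand{\BP}{{\mathbb P}}
\newcommand{\CG}{{\mathcal G}}
\newcommand{\one}{{\mathbf 1}}
\newcommand{\bfe}{{\mathbf e}}
\newcommand{\kb}{\kappa_b}
\newcommand{\ka}{\kappa_a}
\numberwithin{equation}{section}

\begin{document}

\title{A simple limit order book at its thresholds:\\ transience and the joint law of the best quotes}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
In a limit order book with state-independent arrivals, trade settles between two thresholds $\kb<\ka$. The thresholds and the marginal laws of the highest bid and lowest ask are known. We find the exact asymptotics of their joint law near the thresholds, as time tends to infinity and the prices approach the thresholds at arbitrary relative rates. The answer involves an explicit exponent $\nu$ that depends on the arrival distributions. For uniform arrivals $\nu=\pi/(2\arctan\sqrt{2\kb-3\kb^2})\approx3.165$. We also prove that the numbers of bids and asks between the thresholds rescale to negatively correlated reflected Brownian motions. Apart from a degenerate case, the interval $(\kb,\ka)$ empties only finitely many times, and the book restricted to it is transient.
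\end{abstract}

\section{Introduction}
In the order book model of Stigler \cite{Stigler} and Luckock \cite{Luckock}, unit bids and asks arrive at independent random prices, trade if they can, and otherwise wait. Yudovina \cite{Y} showed that there are thresholds $\kb$ and $\ka$ beyond which orders eventually stop trading. Her main theorem computes them from a differential equation for the distribution of the highest bid. Luckock had obtained such an equation by assuming stationarity.

The closest later work is by Kelly and Yudovina \cite{KY} and by Swart \cite{Swart}. For price densities bounded above and below, \cite{KY} establishes the limiting distributions of the highest bid and of the lowest ask. It also proves that, for each $\epsilon>0$, the interval $(\kb+\epsilon,\ka-\epsilon)$ is empty infinitely often. Swart characterizes the intervals on which the restricted book is positive recurrent. His criterion excludes positive recurrence on $(\kb,\ka)$ itself, but does not decide between null recurrence and transience. Both papers point out that their formulas give only the marginal laws of the two best quotes.

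We determine the joint law near the thresholds and settle the case $\epsilon=0$. The recurrence theorem of \cite{KY} fails there. Each side of the book clears infinitely often, but the two sides clear together only finitely often. For uniform arrivals they are both clear at time $t$ with probability asymptotic to a constant times $t^{-1.582\ldots}$.

Several ingredients come from earlier work. Linear functionals of the book with prescribed drift were introduced by Swart \cite{Swart}. The coupling of books that differ by one order is from \cite{Y}. Formentin and Swart \cite{FS} found a Brownian limit near the threshold of a simpler, one-sided model. For two queues driven by an i.i.d.\ random walk, Peign\'e and Woess \cite{PW} showed that negative correlation gives transience, using time reversal and the cone estimates of Denisov and Wachtel \cite{DW}. We use the same reversal for our Brownian limit. It is not available for the book itself, and most of our work goes into carrying small probabilities from the limit back to the book.

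\subsection{Basic notation}
We write $e_1,e_2$ for the unit vectors of $\BR^2$, and $\bfe=e_1+e_2$. Inequalities, suprema, and positive and negative parts of vectors are taken coordinatewise. For a path $w$ in $\BR^2$, put
\[
\ell^w_t=\sup_{s\le t}w_s^-,\qquad \Gamma w=w+\ell^w .
\]
Thus $\Gamma w$ is $w$ reflected in the quadrant. Both maps are Lipschitz in the supremum norm. The constants $c,C>0$ may depend on the arrival intensities and may change from line to line.

\section{Model}
Bids and asks arrive as independent Poisson processes with intensities $\mu_b(dz)\,dt$ and $\mu_a(dz)\,dt$. The measures $\mu_b,\mu_a$ on $\BR$ are finite and atomless, and their masses may differ. Let $\beta_t$ be the highest bid and $\alpha_t$ the lowest ask in the book, with values $-\infty$ and $+\infty$ if there is none. A bid arriving above the lowest ask removes that ask, and any other bid joins the book. Asks are treated symmetrically. We start from a fixed finite state with all bids below all asks, and call this process the \emph{free book}.

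Put $S(z)=\mu_a(-\infty,z)$ and $D(z)=\mu_b(z,\infty)$. These are $F_a$ and $1-F_b$ in the notation of \cite{Y}. We assume the following throughout.

\medskip\noindent\textbf{(H)} There are $\kb<\ka$ with $m_1:=S(\kb)>0$ and $m_2:=D(\ka)>0$, and continuous functions $\varpi^b,\varpi^a\ge0$ on $[\kb,\ka]$, such that
\begin{equation}\label{luckock}
g(z):=S(z)\varpi^b(z)=\int_z^{\ka}\varpi^a\,d\mu_a,\qquad
f(z):=D(z)\varpi^a(z)=\int_{\kb}^z\varpi^b\,d\mu_b,
\end{equation}
and $g(\kb)=f(\ka)=1$. Moreover $\mu_b$ charges every nonempty open interval with endpoint $\kb$, and $\mu_a$ charges every nonempty open interval with endpoint $\ka$.
\medskip

Equations \eqref{luckock} are the integral equations behind the main theorem of \cite{Y}. They have such a solution under the hypotheses of \cite{KY}, and \cite[Section 1.5]{Swart} gives a general criterion. The last sentence of (H) is automatic when $\mu_a$ and $\mu_b$ are mutually absolutely continuous, as in \cite{Y}, once price intervals that receive no orders are deleted.

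We call $(\kb,\ka)$ the \emph{window}. By \eqref{luckock}, $d(Sf+Dg)=0$, so on the window
\begin{equation}\label{volume}
SD(\varpi^b+\varpi^a)=Sf+Dg=V,\qquad\text{where } V=D(\kb)=S(\ka).
\end{equation}
Let
\[
\omega(\epsilon)=(\mu_a+\mu_b)\{z:\ |D(z)-V|\le\epsilon\text{ or }|S(z)-V|\le\epsilon\}.
\]
By (H), $\omega(\epsilon)\to0$ as $\epsilon\to0$. Our sharpest result also uses a rate.

\medskip\noindent\textbf{(R)} For some $\gamma>0$ we have $\omega(\epsilon)\le C\epsilon^\gamma$.
\medskip

This holds with $\gamma=1$ for the densities considered in \cite{KY}.

\subsection{Books with piles}
The \emph{book with piles at $x_0<y_0$} has infinitely many bids at $x_0$ and infinitely many asks at $y_0$. Its state is the finite collection of orders in $(x_0,y_0)$. We set $\beta=x_0$ if this contains no bid, and $\alpha=y_0$ if it contains no ask. The \emph{critical book} is the book with piles at $\kb$ and $\ka$. In the language of \cite{Swart}, it is the restricted model on the competitive window.

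\section{Results}
Put $m=m_1+m_2$ and
\[
J=\int_{\kb}^{\ka}(\varpi^b)^3S\,d\mu_b+\int_{\kb}^{\ka}(\varpi^a)^3D\,d\mu_a,
\]
\[
\Pi=\frac1m\begin{pmatrix}m_1m_2&m_1\\ m_1m_2&-m_2\end{pmatrix},\qquad
\Sigma=\Pi\begin{pmatrix}2J&0\\0&2V\end{pmatrix}\Pi^{\top}.
\]
Let $B$ be a planar Brownian motion from $0$ with covariance $\Sigma$. Its correlation coefficient is
\[
\frac{m_1m_2J-V}{\sqrt{(m_1^2J+V)(m_2^2J+V)}}=-\cos\theta,\qquad
\theta=\arctan\bigl(m_1\sqrt{J/V}\bigr)+\arctan\bigl(m_2\sqrt{J/V}\bigr).
\]
Our exponent is $\nu=\pi/\theta$.

\begin{thm}\label{thm:clt}
In the free or the critical book, let $N_1(t)$ count the bids above $\kb$ and $N_2(t)$ the asks below $\ka$. Let $\ell_i(t)=m_i\int_0^t\one\{N_i(s)=0\}\,ds$. Then, as $n\to\infty$,
\[
n^{-1/2}(N_{nt},\ell_{nt})_{t\ge0}\Rightarrow(\Gamma B,\ell^B).
\]
Almost surely, each of the events $\beta_t\le\kb$ and $\alpha_t\ge\ka$ occurs at arbitrarily large times, and $\liminf\beta_t=\kb$, $\limsup\alpha_t=\ka$.
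\end{thm}

\begin{thm}\label{thm:transient}
In the free or the critical book,
\[
\BP(\beta_t\le\kb,\ \alpha_t\ge\ka)=t^{-\nu/2+o(1)}\qquad(t\to\infty).
\]
Suppose that a bid and an ask in the window can trade with each other, that is,
\begin{equation}\label{overlap}
\int_{\kb}^{\ka}\mu_a(\kb,z)\,\mu_b(dz)>0.
\end{equation}
Then $\nu>2$, and almost surely the window contains an order at all sufficiently large times. In particular, the critical book is transient.
\end{thm}

Condition \eqref{overlap} holds in the settings of \cite{Y} and \cite{KY}. It cannot be dropped: if it fails, the counts $N_1,N_2$ of the critical book are independent critical $M/M/1$ queues, and this pair is null recurrent.

The map $\Sigma^{-1/2}$ takes the quadrant to a wedge of angle $\theta$. For $z\ge0$, let $(r,\phi)$ be the polar coordinates of $\Sigma^{-1/2}z$, with $\phi\in[0,\theta]$ measured from one side of the wedge. Put $h(z)=r^\nu\sin(\nu\phi)$, put $h=0$ off the quadrant, and define
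\[
\Psi(t,p)=\BE\, h\bigl(p+B_1/\sqrt t\,\bigr),\qquad p(x,y)=\bigl(\mu_b(\kb,x),\ \mu_a(y,\ka)\bigr).
\]
The following is our main result.

\begin{thm}\label{thm:main}
Assume (R). There is a constant $C_*\in(0,\infty)$, depending only on $\mu_a$ and $\mu_b$, with the following property. Let $t\to\infty$, $x\to\kb$ and $y\to\ka$ in any manner, subject to $x\ge\kb$ and $y\le\ka$. Then, with $p=p(x,y)$, the free book satisfies
\[
\BP(\beta_t\le x,\ \alpha_t\ge y)=C_*\Psi(t,p)+o\bigl((|p|+t^{-1/2})^\nu\bigr).
\]
The same formula, with the same $C_*$, gives the probability that the book with piles at $x$ and $y$, started empty, is empty at time $t$.
\end{thm}

\begin{cor}\label{cor:uniform}
Let $\mu_a$ and $\mu_b$ be uniform on $[0,1]$, so that $\kb=1-\ka=\kappa\approx0.2178$. Then
\[
\nu=\frac{\pi}{2\arctan\sqrt{2\kappa-3\kappa^2}}\approx3.165 .
\]
There are $c_1,c_2>0$ such that, as $t\to\infty$ and $\epsilon\to0$ with $\epsilon\ge0$,
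\[
\BP(\beta_t\le\kappa+\epsilon,\ \alpha_t\ge1-\kappa-\epsilon)\sim
\begin{cases}c_1t^{-\nu/2}&\text{if }\epsilon\sqrt t\to0,\\ c_2\,\epsilon^{\nu}&\text{if }\epsilon\sqrt t\to\infty.\end{cases}
\]
\end{cor}

The three theorems are proved in Sections \ref{sec:brownian}, \ref{sec:recurrence} and \ref{sec:main}.

\section{Linear functionals}
Give a bid at $z$ the weight $\varphi(z)$ and an ask at $z$ the weight $\psi(z)$, where $\varphi$ and $\psi$ are bounded. The generator $\CG$ of the book, applied to the total weight, gives
\begin{equation}\label{gen}
\Bigl[\int_{-\infty}^{\alpha}\varphi\,d\mu_b-\psi(\alpha)D(\alpha)\Bigr]
+\Bigl[\int_{\beta}^{\infty}\psi\,d\mu_a-\varphi(\beta)S(\beta)\Bigr].
\end{equation}
This remains true with piles, provided $\varphi=0$ on $(-\infty,x_0]$ and $\psi=0$ on $[y_0,\infty)$. The martingale part $M$ of such a functional, with $M_0=0$, has bounded jumps arriving at a bounded rate. The usual exponential supermartingale therefore gives
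\begin{equation}\label{bern}
\BP\Bigl(\sup_{s\le t}|M_s|\ge r\Bigr)\le Ce^{-cr/\sqrt t}\qquad(t\ge1,\ r\ge0).
\end{equation}

Write $u=\varpi^b$ and $v=\varpi^a$. By \eqref{luckock}, $S\,du=-(u+v)\,d\mu_a$ and $D\,dv=(u+v)\,d\mu_b$. So across the window $u$ decreases from $1/m_1$ to $0$, and $v$ increases from $0$ to $1/m_2$. By (H) and \eqref{volume}, both are positive inside it. Extend them to $\BR$ by
\[
u=\frac1{m_1},\quad v=\frac{V/D-1}{m_1}\quad\text{below }\kb;\qquad
u=\frac{V/S-1}{m_2},\quad v=\frac1{m_2}\quad\text{above }\ka .
\]
They remain bounded, continuous and monotone, and $u+v\ge c$ everywhere. We use the vector weights
\[
w^b=\Pi\binom u1=e_1-a\,\bfe,\qquad w^a=\Pi\binom v{-1}=e_2-b\,\bfe,
\]
where $a=m_2(1-m_1u)/m$ and $b=m_1(1-m_2v)/m$. The function $a$ is nondecreasing, vanishes below $\kb$, and satisfies $a(z)\le C\mu_a(\kb,z)$ on the window. The function $b$ has the mirror-image properties. Also
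\begin{equation}\label{gap}
1-a(z)-b(z')=\frac{m_1m_2}m\bigl(u(z)+v(z')\bigr).
\end{equation}

Let $n_1=\mu_b(-\infty,\kb)$ and $n_2=\mu_a(\ka,\infty)$. For $(\varphi,\psi)=(1,-1)$, expression \eqref{gen} equals $n_1-n_2$. For $(\varphi,\psi)=(u,v)$, its first bracket equals $n_1/m_1+\int_{\ka}^{\alpha\vee\ka}(u+v)\,d\mu_b$, as one checks separately for $\alpha$ below, in and above the window. The second bracket is symmetric. Hence for $(w^b,w^a)$ expression \eqref{gen} equals
\begin{equation}\label{fulldrift}
(n_1,n_2)+\frac{m_1m_2}m\Bigl(\int_{\beta\wedge\kb}^{\kb}(u+v)\,d\mu_a+\int_{\ka}^{\alpha\vee\ka}(u+v)\,d\mu_b\Bigr)\bfe .
\end{equation}
Our first use of this formula is to replace the free book by a book with piles.

\begin{lem}\label{lm:reduce}
For large $t$, put $t_0=t^{1/3}$ and choose $x_0<\kb$ and $y_0>\ka$ with $\mu_b(x_0,\kb)=\mu_a(\ka,y_0)=t^{-1/12}$. Outside an event of probability at most $Ce^{-t^c}$, the free book has at most $t^{0.4}$ orders at time $t_0$, and $x_0<\beta_s<\alpha_s<y_0$ for all $s\ge t_0$. In that case its orders in $(x_0,y_0)$ evolve from time $t_0$ as the book with piles at $x_0,y_0$.
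\end{lem}

\begin{proof}
The number of bids is at least the first coordinate of the total weight, whose drift is at least $n_1$ by \eqref{fulldrift}. By \eqref{bern}, outside an event of the stated probability, at every time $s\ge t_0$ there are at least $n_1s-s^{2/3}$ bids. Likewise, at most $(n_1-t^{-1/12})s+s^{2/3}$ bids have ever been placed at prices up to $x_0$. Since $t^{-1/12}s\ge s^{3/4}$, we get $\beta_s>x_0$. The argument for asks is symmetric, and the bound at time $t_0$ is a Poisson tail estimate. While both quotes lie in $(x_0,y_0)$, the two books follow the same rules.
\end{proof}

From now on we consider a book with piles at $x_0,y_0$, together with prices $x<y$ such that $x\ge x_0\vee\kb$ and $y\le y_0\wedge\ka$. We call the bids above $x$ and the asks below $y$ the \emph{counted} orders. Let $N=(N_1,N_2)$ be their numbers, and let $I_i=\one\{N_i=0\}$. Their total weight is
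\[
Y=N-K\bfe,\qquad K=\sum_{\text{counted bids}}a+\sum_{\text{counted asks}}b\ \ge0 .
\]
Let $M$ be the martingale part of $Y$, and put
\[
Q=Y^+,\qquad p=p(x,y),\qquad \eta=(\mu_a+\mu_b)\bigl([x_0\wedge\kb,x]\cup[y,y_0\vee\ka]\bigr).
\]
We always assume that $\eta$ is below a sufficiently small constant. For the critical book we take $x=\kb$ and $y=\ka$, so that $p=0$ and $\eta=0$.

\begin{lem}\label{lm:drift}
We have $c|N|\le\max(Y_1,Y_2)\le|Q|\le|Y|\le C|N|$, and
\begin{equation}\label{drift}
\CG Y=-p+(m_1I_1,m_2I_2)+O\bigl(\eta(|p|+I_1+I_2)\bigr).
\end{equation}
If $I_1=1$, then $Y_1-\lambda Y_2\le0$ for every $\lambda\in[0,1]$, and symmetrically if $I_2=1$.
\end{lem}

\begin{proof}
By monotonicity and \eqref{gap},
\[
K\le(a(\beta)+b(\beta))\max(N_1,N_2)\le(1-c)\max(N_1,N_2).
\]
This gives the first claim. To find $\CG Y$, subtract from \eqref{fulldrift} the quantity
\[
\int_{-\infty}^{\alpha\wedge x}w^b\,d\mu_b-w^b(\beta)S(\beta)I_1=(n_1+p_1-m_1I_1)e_1+O\bigl(\eta(p_1+I_1)\bigr)
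\]
and its mirror image. Here we used that $a\le C\eta$ below $x$, that $\beta\ge x_0$, and that $\alpha<x$ forces $I_1=1$. The integrals in \eqref{fulldrift} are $O(\eta I_1)$ and $O(\eta I_2)$, so \eqref{drift} follows. Finally, if $N_1=0$ then $Y_1-\lambda Y_2=-(1-\lambda)K-\lambda N_2$.
\end{proof}

The rate of quadratic variation of $M$ is essentially a function of $\beta$ plus a function of $\alpha$. This is why the marginal laws suffice to compute $\Sigma$.

\begin{lem}\label{lm:cov}
There is a matrix-valued linear functional $\Lambda$ of the counted orders, with weights bounded by $C$, such that
\[
\frac d{dt}\langle M\rangle_t=\Sigma+\CG\Lambda+O(|p|+I_1+I_2).
\]
\end{lem}

\begin{proof}
All terms are bounded, so we may assume $I_1=I_2=0$. Then both quotes are in the window, and the left side is $\chi_1(\beta)+\chi_2(\alpha)+O(|p|)$, where
\[
\chi_1(z)=S(z)w^b(z)^{\otimes2}+\int_z^{\ka}(w^a)^{\otimes2}d\mu_a,\qquad
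\chi_2(z)=D(z)w^a(z)^{\otimes2}+\int_{\kb}^z(w^b)^{\otimes2}d\mu_b .
\]
For $z$ in the window, let $\Lambda_z$ have the weights
\[
\varphi=\frac{D(z)}V\bigl(u+v(z)\bigr)\one_{(z\vee x,\infty)},\qquad
\psi=\frac{D(z)}V\bigl(v-v(z)\bigr)\one_{(z,y)}.
\]
By \eqref{luckock} and \eqref{volume}, the two brackets in \eqref{gen} are then $O(|p|)$ and $\one\{\beta\le z\}-f(z)+O(|p|)$. So $-\int\Lambda_z\,d\chi_1(z)$ has drift $\chi_1(\beta)-\int\chi_1\,df+O(|p|)$. Add the mirror-image functional for $\chi_2$ to obtain $\Lambda$.

It remains to identify the constant. With all integrals over the window, Fubini's theorem gives
\[
\int\chi_1\,df-\int\chi_2\,dg=2\int(w^b)^{\otimes2}g\,d\mu_b+2\int(w^a)^{\otimes2}f\,d\mu_a .
\]
This equals $\Sigma$, because
\begin{gather*}
\int u^2g\,d\mu_b+\int v^2f\,d\mu_a=J,\qquad
\int ug\,d\mu_b-\int vf\,d\mu_a=\int d(fg)=0,\\
\int g\,d\mu_b+\int f\,d\mu_a=\int d(Sf)=V.\qedhere
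\end{gather*}
\end{proof}

\section{Brownian limit}\label{sec:brownian}
Fix $A\ge1$; constants in this section may depend on it. Let $\tau$ be large, and suppose that
\begin{equation}\label{scale}
|p|\le A/\sqrt\tau,\qquad |Q_0|\le\tau^{0.51}.
\end{equation}
Put
\begin{gather*}
W_t=Y_0+M_t-pt,\qquad W^*=\sqrt\tau+\sup_{t\le\tau}|W_t|,\qquad \ell_i(t)=m_i\int_0^tI_i\,ds,\\
\varepsilon_\tau=\tau^{-0.002}+\eta+\omega(\tau^{-1/4}).
\end{gather*}
Choose $x'>x$ and $y'<y$ with $p(x',y')=\tau^{-1/4}\bfe$. Primes will denote quantities defined with $x',y'$ in place of $x,y$.

Let $\Omega_\tau$ be the event that, over each $[s,t]\subset[0,\tau]$, the martingale parts of $Y$, $Y'$ and $\Lambda$ change by at most $\tau^{0.01}(1+t-s)^{1/2}$. By \eqref{bern} and a union bound over integer times, $\BP(\Omega_\tau^c)\le Ce^{-\tau^c}$.

\begin{lem}\label{lm:path}
For all $t$,
\begin{equation}\label{crude}
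|N_t|+|\ell_t|\le C\Bigl(\sup_{s\le t}|W_s|+|p|t\Bigr).
\end{equation}
On $\Omega_\tau$, the following also hold.
\begin{enumerate}
\item[(a)] Each subinterval of $[0,\tau]$ of length $\tau^{0.8}$ contains a time with no bid above $x'$, and a time with no ask below $y'$.
\item[(b)] For $\tau^{0.8}\le t\le\tau$, we have $|N_t-\Gamma W_t|+|Q_t-\Gamma W_t|+|\ell_t-\ell^W_t|\le C\varepsilon_\tau W^*$.
\item[(c)] For $t\le\tau$, we have $|\langle M\rangle_t-t\Sigma|\le C\tau^{0.51}$.
\end{enumerate}
\end{lem}

\begin{proof}
By \eqref{drift}, $Y=W+\ell+E$ with $|E_t|\le C\eta(|p|t+|\ell_t|)$. Since $\ell_i$ grows only while $Y_i\le0$,
\begin{equation}\label{ellup}
\ell_i(t)\le\ell^W_i(t)+\sup_{s\le t}|E_s|.
\end{equation}
As $\eta$ is small, this gives \eqref{crude}, and $|E_t|\le C\eta W^*$ for $t\le\tau$. On $\Omega_\tau$ we have $W^*\le C\tau^{0.51}$. Integrating Lemma \ref{lm:cov} and using $|\Lambda|\le C|N|$ now gives (c).

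Let $U_1=Y_1'-Y_2'/2$ and $U_2=Y_2'-Y_1'/2$. By Lemma \ref{lm:drift}, $U_i\le0$ when $I_i'=1$. When $I_i'=0$ we have $\CG U_i\le-\tau^{-1/4}/4$, because $\eta'\le\eta+\omega(\tau^{-1/4})$ is small. If $I_i'$ vanished throughout an interval of length $\tau^{0.8}$, then $U_i$ would fall by at least $\tau^{0.55}/4-C\tau^{0.41}$. This is impossible since $|U_i|\le C|N|\le C\tau^{0.51}$. So (a) holds.

For $t\ge\tau^{0.8}$, go back to the last time at which $I_i'=1$. This gives
\[
U_i(t)\le C+\sup_{r\ge0}\bigl(C\tau^{0.01}(1+r)^{1/2}-\tau^{-1/4}r/4\bigr)\le C\tau^{0.27}.
\]
Since $\max_iU_i\ge\frac12\max_iY_i'\ge c|N'|$, we get $|N_t'|\le C\tau^{0.27}$. Each counted order not included in $N'$ contributes at most $C\omega(\tau^{-1/4})$ to $K$. Hence $K_t\le C\varepsilon_\tau W^*$.

For $\tau^{0.8}\le s\le t$, the inequality $Y_i\ge-K$ gives $\ell_i(t)\ge-W_i(s)-K_s-|E_s|$. The oscillation of $W$ on $[0,\tau^{0.8}]$ is at most $C\tau^{0.41}$. Together with \eqref{ellup}, this bounds $|\ell_t-\ell_t^W|$ as in (b). The other two bounds follow from $Y=W+\ell+E$, $N=Y+K\bfe$ and $Q=Y^+$.
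\end{proof}

\begin{lem}\label{lm:gauss}
If $\Phi$ is a functional of paths on $[0,\tau]$ that is $1$-Lipschitz in the supremum norm, then $|\BE\Phi(M)-\BE\Phi(B)|\le C\tau^{0.498}$.
\end{lem}

\begin{proof}
We use Lindeberg's method. Rescale time by $\tau$ and space by $\sqrt\tau$, and cut $[0,1]$ into $n=\lceil\tau^{0.008}\rceil$ equal blocks. By Burkholder's inequality for fourth moments, replacing $M$ and $B$ by step functions on this grid costs $O(n^{-1/4})$. The functional is then $1$-Lipschitz in each of the $n$ increments. We replace these by independent Gaussian increments, starting from the last. It suffices to show that each replacement costs $O(\tau^{-0.01})$.

Consider a block $[s,s+1/n]$, condition on the past, and let $q$ be the conditional probability of $\Omega_\tau^c$. For $|\zeta|\le\tau^{0.1}$, consider on this block the process
\[
\exp\Bigl(i\zeta\cdot(M_t-M_s)+\tfrac12\zeta^\top\bigl(\langle M\rangle_t-\langle M\rangle_s-\Sigma/n\bigr)\zeta\Bigr),
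\]
stopped when the bound in Lemma \ref{lm:path}(c) first fails. If that has happened before time $s$, then $q=1$. Otherwise the process is bounded and has drift $O(|\zeta|^3\tau^{-1/2})$. On $\Omega_\tau$ its quadratic term at the end of the block is $O(|\zeta|^2\tau^{-0.49})$. In either case, the conditional characteristic function of the increment at $\zeta$ is within $C(\tau^{-0.2}+q)$ of the Gaussian one.

Convolve both laws with a Gaussian of standard deviation $\tau^{-0.01}$, at cost $O(\tau^{-0.01})$. By Fourier inversion, the resulting densities differ by at most $C\tau^{0.02}(\tau^{-0.2}+q)$. Integrate a $1$-Lipschitz function vanishing at $0$ against their difference. The disc of radius $\tau^{0.01}$ contributes at most $C\tau^{0.05}(\tau^{-0.2}+q)$. Its complement contributes $O(\tau^{-0.01})$, since the second moments are bounded. Taking expectations completes the proof.
\end{proof}

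Let $Z$ be the reflected Brownian motion obtained by applying $\Gamma$ to $t\mapsto Q_0+B_t-pt$. Using $Y_0$ in place of $Q_0=Y_0^+$ gives the same process. We have $\BE W^*\le C(|Q_0|+\sqrt\tau)$, and $\Omega_\tau^c$ is negligible by the Cauchy--Schwarz inequality. So the last two lemmas show that, under \eqref{scale}, every $1$-Lipschitz function $\varphi$ on the quadrant satisfies
\begin{equation}\label{weak}
|\BE\varphi(Q_\tau)-\BE\varphi(Z_\tau)|\le C\varepsilon_\tau\bigl(|Q_0|+\sqrt\tau\bigr).
\end{equation}

\begin{proof}[Proof of Theorem \ref{thm:clt}]
Take $x=\kb$ and $y=\ka$, and let $\tau$ be a fixed multiple of $n$. By Lemma \ref{lm:reduce}, it is enough to treat books with piles for which $\eta\to0$ and $|N_0|=o(\sqrt\tau)$. Lemma \ref{lm:gauss} shows that $W$ rescales to $B$. The convergence then follows from Lemma \ref{lm:path}(b), with \eqref{crude} covering times up to $\tau^{0.8}$.

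In particular $\ell_i(t)\to\infty$ in probability, and hence almost surely by monotonicity. So each $N_i$ vanishes at arbitrarily large times. Lemma \ref{lm:reduce} supplies the inequalities $\liminf\beta_t\ge\kb$ and $\limsup\alpha_t\le\ka$ for the free book.
\end{proof}

\section{Recurrence and transience}\label{sec:recurrence}
To estimate small probabilities, we use a test function that evolves exactly under $Z$. Let $\mathsf n_\sigma$ be the density of $B_\sigma$. For $z\ge0$, put
\[
q_\sigma(z)=\sigma^{-\nu}h(z)\,\mathsf n_\sigma(z-\sigma p),\qquad
k_\sigma(z)=\int_{z'\ge z}q_\sigma(z')\,dz'.
\]
Then $k_\sigma(0)=\Psi(\sigma,p)$. If $|p|\le A/\sqrt\sigma$, scaling shows that, with constants depending on $A$,
\begin{equation}\label{kbounds}
\begin{gathered}
k_\sigma(z)\le C\sigma^{-\nu/2}e^{-|z|/\sqrt\sigma},\qquad
|\nabla k_\sigma|\le C\sigma^{-(\nu+1)/2},\\
k_\sigma(z)\ge c\,\sigma^{-\nu/2}\quad\text{for }|z|\le A\sqrt\sigma.
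\end{gathered}
\end{equation}
We claim that
\begin{equation}\label{semigroup}
\BE k_\sigma(Z_\tau)=k_{\sigma+\tau}(Z_0).
\end{equation}
Indeed, put $\hat B_s=B_{\tau-s}-B_\tau$. Then $Z_\tau\le z$ exactly when the path $z+\hat B_s+ps$ stays in the quadrant for $s\le\tau$ and ends at a point $\ge Z_0$. So the left side of \eqref{semigroup} is the mass in $\{z'\ge Z_0\}$ at time $\tau$ of Brownian motion with drift $p$, started from the density $q_\sigma$ and killed on leaving the quadrant.

Inside the quadrant, $h$ is harmonic for $B$ and homogeneous of degree $\nu$. Differentiating gives $\partial_\sigma q_\sigma=\frac12\sum_{ij}\Sigma_{ij}\partial_i\partial_jq_\sigma-p\cdot\nabla q_\sigma$ there. Since $q_\sigma$ is bounded and vanishes on the boundary, the killed density at time $\tau$ is $q_{\sigma+\tau}$. This proves \eqref{semigroup}.

\begin{lem}\label{lm:step}
Let $\tau\ge1$, $\tau/3\le\sigma\le\tau$ and $|p|\le A/\sqrt\tau$. For every initial state, with constants depending on $A$,
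\begin{gather}
\BP(|Q_\tau|\le c|Q_0|)\le Ce^{-c|Q_0|/\sqrt\tau},\label{tail}\\
|\BE k_\sigma(Q_\tau)-k_{\sigma+\tau}(Q_0)|\le C\varepsilon_\tau^{1/2}\,\tau^{-\nu/2}e^{-c|Q_0|/\sqrt\tau}.\label{step}
\end{gather}
\end{lem}

\begin{proof}
Suppose that $Y_1(0)\ge Y_2(0)$, and put $U=Y_1+\lambda Y_2$ for a small constant $\lambda>0$. By Lemma \ref{lm:drift}, $U_0\ge c|Q_0|$ and $U\le C|Q|$. Since $\eta$ is small, also $\CG U\ge-C|p|$. So \eqref{tail} follows from \eqref{bern}.

By \eqref{tail} and \eqref{kbounds}, the left side of \eqref{step} is at most $C\tau^{-\nu/2}e^{-c|Q_0|/\sqrt\tau}$. It is also at most $C\tau^{-\nu/2}\varepsilon_\tau(1+|Q_0|/\sqrt\tau)$. This second bound follows from \eqref{weak} and \eqref{semigroup} if $\tau$ is large and $|Q_0|\le\tau^{0.51}$, and from the first bound otherwise. Take the geometric mean of the two bounds.
\end{proof}

\begin{lem}\label{lm:upper}
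Let $L\ge1$, $|p|\le1/L$ and $t\ge L^2$. Put $\tau_j=2^{-j}L^2$ and $\Theta=\sum_{j\ge1:\,\tau_j\ge1}\varepsilon_{\tau_j}^{1/2}$. For every initial state and every $R\ge1$,
\[
\BP(|Q_t|\le R)\le Ce^{C\Theta}(R/L)^\nu .
\]
\end{lem}

\begin{proof}
Let $\bar F(T,\sigma)$ be the supremum of $\BE k_\sigma(Q_T)$ over initial states. By the Markov property it is nonincreasing in $T$. Put $T_j=\tau_1+\dots+\tau_j<L^2$ and
\[
s_j=\max\Bigl(L^{-\nu},\ \max_{0\le i\le j}\bar F(T_j,\tau_i)\Bigr).
\]
By \eqref{kbounds}, $s_0\le CL^{-\nu}$ and
\begin{equation}\label{growth}
\BP(|Q_T|\le R)\le Cs_jR^\nu\qquad\text{for }T\ge T_j,\ R\ge\sqrt{\tau_j}/2 .
\end{equation}
(For $R>L$ this is trivial.) Summing over annuli gives $\tau_{j+1}^{-\nu/2}\,\BE\exp(-c|Q_{T_j}|/\sqrt{\tau_{j+1}})\le Cs_j$.

If $\tau_{j+1}\ge1$, apply \eqref{step} from time $T_j$ with $\sigma=\tau=\tau_{j+1}$. This yields $s_{j+1}\le(1+C\varepsilon_{\tau_{j+1}}^{1/2})s_j$. Finally, use \eqref{growth} for the last $j$ with $\tau_j\ge1$.
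\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:transient}]
Take $x=\kb$ and $y=\ka$. For estimates at time $t$, Lemma \ref{lm:reduce} lets us work with a book with piles, with $p=0$, $\eta\to0$ and $|Q_0|\le\sqrt t$. In Lemma \ref{lm:upper} with $L=\sqrt t$, we have $\Theta=o(\log t)$. Hence
\begin{equation}\label{logupper}
\BP(|N_t|\le2\log^2t)\le t^{-\nu/2+o(1)},
\end{equation}
which contains the required upper bound.

For the lower bound, let $0<\lambda<1/4$ and $|Z_0|\le\sqrt\tau$. By \eqref{semigroup}, both $\BE k_{\lambda\tau}(Z_{(1-2\lambda)\tau})$ and $\BE k_{2\lambda\tau}(Z_{(1-2\lambda)\tau})$ are of exact order $\tau^{-\nu/2}$. The formula for $q_\sigma$ shows that $k_\sigma(z)/k_{2\sigma}(z)\to0$ as $|z|/\sqrt\sigma\to\infty$. Therefore $\BP(|Z_{(1-2\lambda)\tau}|\le C\sqrt{\lambda\tau})\ge c\lambda^{\nu/2}$. Running for a further time $\lambda\tau$ gives
\[
\BP\bigl(|Z_{(1-\lambda)\tau}|\le\tfrac12\sqrt{\lambda\tau}\bigr)\ge2c_0\lambda^{\nu/2},
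\]
with $c_0>0$ independent of $\lambda$. If $\tau$ is large and $\eta$ is small in terms of $\lambda$, then \eqref{weak} gives
\[
\BP\bigl(|Q_{(1-\lambda)\tau}|\le\sqrt{\lambda\tau}\bigr)\ge c_0\lambda^{\nu/2}\qquad\text{whenever }|Q_0|\le\sqrt\tau .
\]
Apply this with $\tau=t,\lambda t,\lambda^2t,\dots$ until the remaining time is bounded but still at least $1$. In that remaining time, with probability bounded below, the only arrivals are asks below $x_0$ and bids above $y_0$, and they remove all counted orders. So $\BP(N_t=0)\ge c_\lambda\, t^{-\nu/2-\log c_0/\log\lambda}$. Letting $\lambda\to0$ proves the first assertion.

Next, $J=\int ug\,df-\int vf\,dg\le1/m_1+1/m_2$, so $m_1m_2J\le m$. On the other hand,
\[
V-m_2=\mu_b(\kb,\ka)\ge\int g\,d\mu_b=\int S\,df\ge m_1,
\]
and the last inequality is strict under \eqref{overlap}. Thus $m_1m_2J<V$. The correlation is therefore negative, and $\nu>2$.

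If the window contains no order, then every counted order is an ask at or below $\kb$, or a bid at or above $\ka$. The number $X$ of such asks rises at rate at most $\eta$. When positive, it falls at rate at least $V$. So $\CG e^X\le C-ce^X$, and $\BE e^{X_t}\le C$ because $X_0\le C\sqrt t$. The same holds for bids. By \eqref{logupper}, the window is empty at time $t$ with probability at most $t^{-\nu/2+o(1)}$.

This bound is integrable in $t$. Hence, in the free or the critical book, the expected number of arrivals that find the window empty is finite.
\end{proof}

\section{Coupling}
From here on we assume (R). To obtain exact asymptotics, we need the critical book to forget its initial state completely.

\begin{lem}\label{lm:couple}
For each $A\ge1$ there is $c_A>0$ such that the following holds for all large $\tau$. Run two critical books with the same arrivals, from any two states with $|Q|\le A\sqrt\tau$. With probability at least $c_A$, they are equal at time $\tau$ and $|Q_\tau|\le\sqrt\tau$.
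\end{lem}

\begin{proof}
First consider books $X$ and $\tilde X$, where $\tilde X$ has one extra bid or one missing ask. As in \cite[Section 4]{Y}, they continue to differ by one such \emph{discrepancy} until they merge. They merge exactly when an arriving order trades with a pile in one book but not in the other. An extra bid at $z$ becomes a missing ask at $z'$ exactly when an ask arrives at $z'\in(\beta,z)$, where $\beta$ is the highest bid of $X$. Call this event, or its mirror image, a \emph{switch}.

By \eqref{drift}, $Y_1$ minus the number of asks that have traded with the pile is a martingale in each book. Let $\xi$ be this martingale for $\tilde X$ minus the one for $X$. It equals $1-a(z)$ for an extra bid at $z$, it equals $b(z)$ for a missing ask at $z$, and it is $0$ or $1$ after merging. So $\xi\in[0,1]$.

By \eqref{gap}, a switch from $z$ to $z'$ moves $\xi$ by $m_1m_2(u(z)+v(z'))/m$. Since $v$ is nondecreasing, its $\mu_a$-average over $(\beta,z)$ is at least its average over $(\kb,z)$, which is at least $(1-g(z))/V$. Also $u(z)\ge g(z)/V$. Thus in every state a switch has mean size at least $m_1m_2/(mV)$. The mirror-image case is the same. Comparing the rate of switches with the quadratic variation of $\xi$, we get, for any stopping time $s$,
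\begin{equation}\label{switch}
\BE[\text{number of switches after }s\mid\mathcal F_s]\le C\,\BE[\xi_\infty^2-\xi_s^2\mid\mathcal F_s]\le C\xi_s(1-\xi_s).
\end{equation}
With $x',y'$ as in Section \ref{sec:brownian}, call the discrepancy \emph{deep} if it is a bid at or below $x'$, or an ask at or above $y'$. In that case $\xi(1-\xi)\le C\omega(\tau^{-1/4})\le C\tau^{-\gamma/4}$.

Now join the two given states by a chain of states that passes through the empty one, adding or removing one order at a time. This gives $n\le CA\sqrt\tau$ neighbouring pairs. Run all these books with the same arrivals. With probability $1-o(1)$ all of them satisfy Lemma \ref{lm:path}(a). Let $\delta=\min(0.1,\gamma/4)$, fix an integer $r>1/(2\delta)$, and divide $[0,\tau]$ into $r$ equal periods.

Call a period \emph{bad} for a pair if, during it, the discrepancy switches at least $\tau^{0.1}$ times, or is deep and later switches. By \eqref{switch}, each period is bad with conditional probability at most $C\tau^{-\delta}$ given the earlier ones. So the probability that some pair has only bad periods is at most $n(C\tau^{-\delta})^r=o(1)$.

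The first half of a period contains more than $\tau^{0.1}$ disjoint intervals of length $\tau^{0.8}$. By Lemma \ref{lm:path}(a), in each of them a surviving discrepancy either switches or is deep at some time. Hence a switch in the second half makes the period bad. We conclude that, with probability $1-o(1)$, every pair has a period with no switch in its second half.

Finally, consider the following event for the book started empty. In the second half of each period, more than $n$ asks and more than $n$ bids trade with the piles, and moreover $|Q_\tau|\le\sqrt\tau$. The counts of such trades differ from $\ell$ by a martingale of variance $O(\sqrt\tau)$. By Lemmas \ref{lm:path} and \ref{lm:gauss}, the event has probability at least $2c_A$ for some $c_A>0$. Indeed, it suffices for the rescaled Brownian path to stay near the line $s\mapsto-C_As\,\bfe$, with $C_A$ large.

An order that trades with a pile in some books but not in all merges a pair, and this can happen at most $n$ times. So on the event above, each second half contains a time when no book has a bid, and a time when no book has an ask. A pair still unmerged at time $\tau$ must then have switched in every second half. By the previous paragraph, the probability that the event occurs and such a pair exists is $o(1)$.
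\end{proof}

Let $P_\tau$ be the transition kernel of the critical book, and let $\varnothing$ be its empty state.

\begin{lem}\label{lm:empty}
For $\tau\ge1$ and every state $X$, we have $P_\tau(X,\varnothing)\le C\tau^{-\nu/2}e^{-c|Q(X)|/\sqrt\tau}$.
\end{lem}

\begin{proof}
By (R), the sum $\Theta$ in Lemma \ref{lm:upper} is bounded, so $P_s(X,\varnothing)\le Cs^{-\nu/2}$ for all $s>0$. We may therefore assume that the larger coordinate of $Y_0$ is $Y_i(0)=R\sqrt\tau$ with $R\ge1$. By \eqref{drift}, $Y_i$ is a submartingale.

Cut $[0,\tau]$ at the times $\tau-2^{-j}\tau$, $j\ge1$, stopping when the last piece has length in $[1,2)$. If the book is empty at time $\tau$, then for some $j$ the process $Y_i$ falls by at least $c2^{-j/4}R\sqrt\tau$ over the $j$th piece. By \eqref{bern} this has probability at most $C\exp(-cR2^{j/4})$. Given the past at the end of that piece, the book ends empty with probability at most $C(2^{-j}\tau)^{-\nu/2}$. Sum over $j$.
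\end{proof}

\section{Proof of Theorem \ref{thm:main}}\label{sec:main}
Put $L=(|p|+t^{-1/2})^{-1}$ and
\[
\psi=L^\nu\Psi(t,p)=\BE\,h\bigl(Lp+(L/\sqrt t)B_1\bigr).
\]
This is a continuous function of the bounded quantities $Lp$ and $L/\sqrt t$. Consider a sequence of books with piles, each with its own initial state, prices $x,y$ and time $t$. Call the sequence \emph{admissible} if
\[
t\to\infty,\qquad p\to0,\qquad |N_0|\le t^{0.45},\qquad \eta\log^2L\to0 .
\]
Unless stated otherwise, limits are taken along such a sequence. We will find $C_*\in(0,\infty)$ such that every admissible sequence satisfies
\begin{equation}\label{goal}
L^\nu\,\BP(N_t=0)-C_*\psi\to0 .
\end{equation}

This implies the theorem. For piles at $x$ and $y$ we have $\eta\le\omega(1/L)$. For the free book, apply Lemma \ref{lm:reduce} and condition on the state at time $t_0$. Then $\eta\le\omega(L^{-1/6})$, the exceptional probability is $o(L^{-\nu})$, and replacing $t$ by $t-t_0$ changes $\psi$ by $o(1)$. In both cases (R) gives admissibility. Since \eqref{goal} holds for every sequence, it is uniform in the initial state.

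Along an admissible sequence, $\Theta\le C+C\eta^{1/2}\log L$ is bounded. So Lemma \ref{lm:upper}, used with $L/2$, gives
\begin{equation}\label{apriori}
\BP(|Q_s|\le R)\le C(R/L)^\nu\qquad(s\ge t/4,\ R\ge1).
\end{equation}
We first prove a smoothed version of \eqref{goal}. Write $k^0_\sigma$ for $k_\sigma$ with $p=0$.

\begin{lem}\label{lm:meso}
For fixed $\tau\ge1$, we have $\limsup|L^\nu\,\BE k^0_\tau(Q_{t-\tau})-\psi|\le C\tau^{-c}$.
\end{lem}

\begin{proof}
As $p\to0$ we have $|k_\tau(z)-k_\tau^0(z)|\le o(1)e^{-|z|/\sqrt\tau}$. By \eqref{apriori} we may therefore use $k_\tau$ in place of $k_\tau^0$. Pass to a subsequence along which $Lp\to\hat p$ and $t/L^2\to\hat t\in[1,\infty]$. Put $T=t$ if $\hat t<\infty$. Otherwise put $T=AL^2$, with $A$ large and fixed.

Let $F(\sigma)=L^\nu\,\BE k_\sigma(Q_{t-\sigma})$. Starting from $\sigma=\tau$, double $\sigma$ until it lies in $(T/4,T/2]$, and then move to $T$. By \eqref{step} and \eqref{apriori}, the step from $\sigma$ changes $F$ by at most $C\varepsilon_\sigma^{1/2}$. For the last step \eqref{step} alone suffices. The constant is independent of $A$ for steps of length at most $L^2$, and the boundedly many longer steps contribute $o(1)$. Summing, we obtain
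\[
\limsup|F(\tau)-F(T)|\le C\tau^{-c}.
\]

If $\hat t<\infty$, then $F(T)=L^\nu k_t(Q_0)=\psi+o(1)$ by \eqref{kbounds}, and we are done. If $\hat t=\infty$, then $|\hat p|=1$, $\psi\to h(\hat p)$, and
\[
F(T)=\BE\bigl[h(\zeta);\ \zeta\ge Q_{t-T}/(AL)\bigr],\qquad\zeta=Lp+B_1/\sqrt A,
\]
with $B_1$ independent of the book. We need $\limsup|F(T)-h(\hat p)|$ to vanish as $A\to\infty$. If $\hat p$ lies on an axis, this follows from $0\le F(T)\le\BE h(\zeta)$ and $h(\hat p)=0$. Otherwise it suffices to show that $Q_{t-T}/L$ is tight, with bounds independent of $A$.

Put $\lambda=\frac12\min(\hat p_1,\hat p_2)$ and $U=Y_1-\lambda Y_2$. By Lemma \ref{lm:drift}, far enough along the sequence we have $\CG U\le-\lambda/(2L)$ whenever $U>0$. So, for small $c'$ depending on $\lambda$, the function $H=\cosh(c'U^+/L)$ satisfies $\CG H\le L^{-2}(C-cH)$. For $s\ge t/2$ it follows that
\[
\BE H_s\le C+\exp\bigl(Ct^{0.45}/L-ct/L^2\bigr),
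\]
which is bounded because $t/L\ge\sqrt t$. The same holds for $Y_2-\lambda Y_1$. The larger of these two functionals is at least $c|Q|$, so tightness follows.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}]
We prove \eqref{goal} in three steps.

\emph{Step 1: passing to the critical book.} Put $\hat x=x+1/L$ and $\hat y=y-1/L$. Form $\hat X_s$ from the counted orders at time $s$ by moving asks below $\hat x$ up to $\hat x$, and bids above $\hat y$ down to $\hat y$. This is a state of the critical book with the same counts $N_s$. By continuity of the weights, $|Q(\hat X_s)-Q_s|\le o(1)|N_s|$. The process $\hat X$ moves exactly as the critical book until an order arrives in $[x_0\wedge\kb,\hat x]\cup[\hat y,y_0\vee\ka]$. The rate of such arrivals tends to $0$.

For fixed $\tau\ge0$, let $\pi_\tau$ be $L^\nu$ times the law of $\hat X_{t-\tau}$. Regard $k_\tau^0$ as a function of the state through $Q$, and write $|\cdot|$ for the total variation measure of a signed measure. For fixed $\tau\ge1$ we have:
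\begin{enumerate}
\item[(i)] eventually $\pi_\tau(|Q|\le R)\le CR^\nu$ for all $R\ge1$, with $C$ independent of $\tau$;
\item[(ii)] $\limsup|\pi_\tau(k^0_\tau)-\psi|\le C\tau^{-c}$;
\item[(iii)] $|\pi_\tau-\pi_{2\tau}P_\tau|(k^0_\tau)\to0$ and $(\pi_0-\pi_\tau P_\tau)(\varnothing)\to0$.
\end{enumerate}
The first two come from \eqref{apriori} and Lemma \ref{lm:meso}. For (iii), use the common arrivals over the time interval of length $\tau$. Starting states with $|Q|\le R$ contribute $o(1)$, because the two evolutions agree with probability $1-o(1)$. The remaining states contribute an amount that is uniformly small for large $R$, by \eqref{tail} and (i).

\emph{Step 2: comparing two sequences.} Take a second admissible sequence, with corresponding quantities $\tilde\pi_\tau$ and $\tilde\psi$. Put
\[
\Delta_\tau=\tilde\psi\,\pi_\tau-\psi\,\tilde\pi_\tau,\qquad \mathsf d(\tau)=\limsup|\Delta_\tau|(k^0_\tau).
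\]
By (i), $\mathsf d$ is bounded. By (ii), $\limsup|\Delta_\tau(k^0_\tau)|\le C\tau^{-c}$. We claim that $\mathsf d(\tau)\to0$ as $\tau\to\infty$.

Fix $A$, let $\tau$ be large, and write $\Delta=\Delta_{2\tau}=\Delta^+-\Delta^-$. By (i) and \eqref{kbounds}, the states with $|Q|>A\sqrt\tau$ contribute at most $Ce^{-A/2}$ to $|\Delta|(k^0_{2\tau})$. So both $\Delta^+$ and $\Delta^-$ give the set $\{|Q|\le A\sqrt\tau\}$ mass at least $c\tau^{\nu/2}\mathsf m$, where
\[
\mathsf m=\bigl(|\Delta|(k^0_{2\tau})-|\Delta(k^0_{2\tau})|-Ce^{-A/2}\bigr)^+ .
\]
Pair off these masses and apply Lemma \ref{lm:couple}. The measures $\Delta^+P_\tau$ and $\Delta^-P_\tau$ then have a common part of mass at least $c_Ac\tau^{\nu/2}\mathsf m$. It is carried by $\{|Q|\le\sqrt\tau\}$, where $k^0_\tau\ge c\tau^{-\nu/2}$, and it cancels in $\Delta P_\tau$. Using \eqref{step} and (i), we get, for some $c'_A\in(0,1)$,
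\[
|\Delta P_\tau|(k^0_\tau)\le|\Delta|(P_\tau k^0_\tau)-c'_A\mathsf m\le|\Delta|(k^0_{2\tau})+C\tau^{-c}-c'_A\mathsf m .
\]
By (iii), this gives
\[
\mathsf d(\tau)\le(1-c_A')\,\mathsf d(2\tau)+c'_ACe^{-A/2}+C\tau^{-c},
\]
with $C$ independent of $A$. Hence $\limsup_{\tau\to\infty}\mathsf d(\tau)\le Ce^{-A/2}$ for every $A$, which proves the claim.

By Lemma \ref{lm:empty} and \eqref{kbounds}, $P_\tau(\cdot,\varnothing)\le C_Ak^0_\tau$ on $\{|Q|\le A\sqrt\tau\}$. On the complement we use Lemma \ref{lm:empty} and (i). Together with (iii), this yields
\[
\limsup|\Delta_0(\varnothing)|\le C_A\,\mathsf d(\tau)+Ce^{-cA}.
\]
Letting $\tau\to\infty$ and then $A\to\infty$, we obtain
\begin{equation}\label{ratio}
\tilde\psi\,\pi_0(\varnothing)-\psi\,\tilde\pi_0(\varnothing)\to0 .
\end{equation}

\emph{Step 3: the constant.} Let both sequences consist of the critical book started empty, observed at arbitrary times tending to infinity. Then $\psi=\tilde\psi=\BE h(B_1)>0$, so \eqref{ratio} shows that $t^{\nu/2}P_t(\varnothing,\varnothing)$ has a finite limit. Call it $C_*\,\BE h(B_1)$. Keeping this choice for the second sequence and letting the first be arbitrary, \eqref{ratio} becomes \eqref{goal}.

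It remains to see that $C_*>0$. For the critical book, (i) and (ii) give fixed $\tau$ and $A$ with $\liminf\pi_\tau(|Q|\le A\sqrt\tau)>0$. On this set $P_\tau(\cdot,\varnothing)$ is bounded below, since enough asks below $\kb$ and bids above $\ka$, with no other arrivals, empty the book. Hence $\liminf\pi_0(\varnothing)>0$.
\end{proof}

\subsection{The uniform case}
\begin{proof}[Proof of Corollary \ref{cor:uniform}]
Let $l(z)=\log((1-z)/z)$. As in \cite{Y,KY}, we have $V=1-\kappa$, where $\kappa$ is determined by $l(\kappa)=1/V$, and
\[
\varpi^b(z)=V\bigl(1/z+l(z)\bigr),\qquad\varpi^a(z)=\varpi^b(1-z).
\]
Conditions (H) and (R) hold, with $m_1=m_2=\kappa$. With all integrals over $[\kappa,1-\kappa]$,
\[
J=2V^3\int\bigl(z^{-2}+3l/z+3l^2+zl^3\bigr)\,dz .
\]
Using $l(1-z)=-l(z)$ and $l'=-1/(z(1-z))$, and integrating by parts,
\begin{align*}
\int\frac lz\,dz&=-\frac12\int(1-2z)\,l\,l'\,dz=\frac{V-\kappa}{2V^2}-\frac12\int l^2\,dz,\\
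\int zl^3\,dz&=\int\Bigl(z-\frac12\Bigr)l^3\,dz=\frac\kappa{V^2}-\frac32\int l^2\,dz .
\end{align*}
The integrals of $l^2$ cancel, leaving $J/V=2V^2/\kappa+V-\kappa=2/\kappa-3$. Therefore
\[
\theta=2\arctan\sqrt{2\kappa-3\kappa^2}\approx0.9927,
\]
which corresponds to a correlation of about $-0.546$. The two asymptotic formulas follow from Theorem \ref{thm:main} with $p=\epsilon\bfe$, $c_1=C_*\BE h(B_1)$ and $c_2=C_*h(\bfe)$.
\end{proof}

\section{Discussion and future work}
The functions $\varpi^b$ and $\varpi^a$ describe only the marginal laws of the quotes. Nevertheless, through the single integral $J$, they determine the joint law near the thresholds up to the constant $C_*$.

Three questions remain open. First, we have no formula for $C_*$, or for the joint law in the interior of the window. Second, if $|p|\sqrt t\to\infty$ while $p/|p|$ approaches an axis, the main term in Theorem \ref{thm:main} is absorbed by the error, and the theorem gives only an upper bound. Third, (H) excludes the binned books of \cite{Y}. When a threshold falls exactly on a bin boundary, we expect the reflection in the Brownian limit to become oblique, which would change the exponent.

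\end{document}
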